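\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{pp}[thmm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\tr{{\rm tr}}\def\bc{{\bf 1}}\def\p{\partial}\def\k{\kappa}
\def\cm{{\cal M}}\def\cd{{\cal D}}\def\cR{{\cal R}}
\def\cf{{\cal F}}\def\cv{{\cal V}}\def\cq{{\cal Q}}
\def\pf{\noindent{\bf Proof: }}\def\qed{\mbox{ $\square$}\medskip}
\begin{document}

\begin{center}
{\Large\bf Conformal designs of higher strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that non-trivial conformal $t$-designs exist, on a simple unitary
vertex operator algebra, for every $t$ and every integral central charge
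$c\geq4$. This answers a question of H\"ohn. For lattice vertex operator
algebras the answer depends on the rank. Designs of every strength occur in
ranks $4$ to $23$, whereas above rank $24$ no module contains a $12$-design
of non-zero degree. The obstruction is the discriminant $\Delta$, which
appears as a factor of a 1-point function on all modules at once. There is
also a finiteness theorem for rational vertex operator algebras of any given
minimal weight.
\end{abstract}

\section{Introduction}

The first question about any notion of $t$-design is whether examples exist
for all $t$. This was settled for spherical designs by Seymour and Zaslavsky
[SZ], and for block designs by Teirlinck [Te]. H\"ohn [H] introduced an
analogue for vertex operator algebras, and asked at the end of Section 2 of
his paper whether non-trivial conformal $t$-designs exist with both $t$ and
the central charge arbitrarily large. We study this question by means of
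1-point functions on the torus.

We begin with the definitions. Let $V=\bigoplus_{n\geq0}V_n$ be a vertex
operator algebra of central charge $c$ with $V_0=\C\bc$, and put $\k=c/24$.
As in [H], we assume throughout that $V$ is a direct sum of highest weight
modules for the Virasoro algebra. Then
\begin{equation}
V=V_\omega\oplus K,
\end{equation}
where $V_\omega$ is generated by the conformal vector and $K$ is the sum of
the modules of positive highest weight. Let $\pi:V\to V_\omega$ be the
projection. The least $\mu$ with $K\cap V_\mu\neq0$ is the {\em minimal
weight} of $V$.

Modules $M=\bigoplus_hM_h$ are ordinary modules, not necessarily
irreducible. The zero mode of $v\in V_k$ is $o(v)=v(k-1)$, and we extend $o$
linearly. The 1-point function of $v$ and the character of $M$ are
\begin{equation}
Z_M(v)=\sum_h\big(\tr|_{M_h}o(v)\big)q^{h-\k},\qquad \chi_M=Z_M(\bc).
\end{equation}
The space $M_h$ is a {\em conformal $t$-design of degree $h$}, based on $V$,
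if
\begin{equation}
\tr|_{M_h}o(v)=0\quad\mbox{for all $v\in K$ of weight at most $t$.}
\end{equation}
We refer to $t$ as its strength. H\"ohn calls the design non-trivial if
$t\geq\mu$. The spaces $0$ and $V_0$ are designs of every strength, so we
call a non-trivial design {\em proper} if $M_h\neq0$ and $h\neq0$.

At $c=1$ the lattice algebra $V_{A_1}$ has designs of all strengths [H]. To
our knowledge, the non-trivial examples in the literature with $c>1$ have
strength at most $11$, which is reached by the Moonshine module [Ma], [H].
Miezaki [Mi1] showed that the homogeneous spaces of the Moonshine module of
weight at least $2$ fail to be $12$-designs if and only if Lehmer's
conjecture holds. He also showed that those of a free boson algebra have
strength $3$. Further results of this kind are in [Mi2].

Let $M_d(1)$ be the Heisenberg vertex operator algebra of rank $d$, and
$L(c,0)$ the simple Virasoro vertex operator algebra.

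\begin{thmm}\label{t1}
Let $c\geq4$ and $t\geq1$ be integers, and let $V$ be the simple unitary
vertex operator algebra $M_2(1)\otimes L(c-2,0)$. For every sufficiently
large integer $h$ there is a $V$-module $M$ such that $M_h$ is a proper
conformal $t$-design. It can be taken to be a finite direct sum of pairwise
inequivalent irreducible unitary modules.
\end{thmm}

The definition of a design needs no finiteness condition on $V$, and it is
used without one in [Mi1]. However, [H] assumes $C_2$-cofiniteness, and the
algebra in Theorem \ref{t1} is not $C_2$-cofinite. One would like to replace
it by a lattice algebra. This turns out to be possible only below rank $24$.

\begin{thmm}\label{t2}
(a) Let $4\leq d\leq23$ and $t\geq1$. For every sufficiently large integer
$h$ there are a positive definite even lattice $L$ of rank $d$ and a
$V_L$-module $M$ such that $M_h$ is a proper conformal $t$-design.

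(b) There is no proper conformal $12$-design based on a lattice vertex
operator algebra of rank $d\geq25$, and no proper conformal $16$-design
based on one of rank $24$.
\end{thmm}

Part (b) applies to all modules and all degrees. By contrast, the bound
$t\leq5$ mentioned in [H] for lattices other than $A_1$ and $E_8$ comes from
the weight one space, and part (a) shows that it does not extend to other
homogeneous spaces of modules.

To explain the obstruction we need some notation for modular forms. Set
\begin{equation}
E_k=-\frac{B_k}{k!}+\frac2{(k-1)!}\sum_{m\geq1}\sigma_{k-1}(m)q^m,\qquad
D=q\frac d{dq},\qquad \p=\p_k=D+kE_2,
\end{equation}
where $k$ is even and $\p_k$ is applied in weight $k$. Let $Q=1+240q+\cdots$
and $R=1-504q-\cdots$ be the normalized multiples of $E_4$ and $E_6$. Then
$\cm=\bigoplus\cm_k=\C[Q,R]$ is the ring of modular forms of level 1, and
\begin{equation}
\Delta=\frac{Q^3-R^2}{1728}=q\varphi^{24},\qquad
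\varphi=\prod_{m\geq1}(1-q^m).
\end{equation}

\begin{pp}\label{p3}
Suppose that $a\in V_1$ satisfies $a(1)a=\bc$, and that
$c\notin\{-2,0,1,8\}$. Then there are vectors
$v\in K\cap\bigoplus_{k\leq6}V_k$ and $w\in K\cap\bigoplus_{k\leq12}V_k$
such that, for every $V$-module $M$,
\begin{equation}
Z_M(v)=Q\,D\chi_M+\k R\chi_M,\qquad Z_M(w)=\Delta\chi_M.
\end{equation}
\end{pp}

So a coefficient of $\Delta\chi_M$ vanishes whenever $M$ contains a
$12$-design. With more than $24$ free bosons the factor $\varphi^{24}$
cancels, and what is left has positive coefficients.

A weaker form of Proposition \ref{p3} holds for every minimal weight. Call
$V$ {\em positive} if it is simple, self-dual, rational and $C_2$-cofinite,
and its irreducible modules other than $V$ have positive conformal weight.

\begin{thmm}\label{t4}
For each $\mu\geq1$ there are constants $t_\mu$ and $c_\mu$ with the
following property. If $V$ is positive of minimal weight $\mu$ and
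$c>c_\mu$, then only finitely many numbers are degrees of proper conformal
$t_\mu$-designs based on $V$. For $\mu=1$ one may take $t_1=12$ and
$c_1=24$, and in this case the strengths of all proper designs based on $V$
are bounded.
\end{thmm}

The method comes from Dong and Mason's determination of the 1-point
functions of the Moonshine module [DM]. They observed that the 1-point
function of a highest weight vector of positive weight loses its leading
term, and that the descendants of the vector fill out an ideal stable under
$\p$. This reduced their problem to realizing $\Delta$. We use the loss of
the leading term to obtain approximate designs, which we then correct by a
convexity argument. We use the ideal to realize $\Delta\chi_M$.

Several other ideas are borrowed. Projecting quadratic vectors to $V_\omega$
is due to Matsuo [Ma], and Tuite [Tu] used it to derive modular differential
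equations; the operators in Sections 2 and 6 are of this kind. The
exponential smallness of averaged 1-point coefficients appears in [KM].
Convexity is the basis of [SZ]. The polynomial $\hat F$ in Section 5 is
essentially Zagier's growth polynomial [Za].

Two questions are left open: (A) Are there proper designs based on
$C_2$-cofinite algebras with $t$ and $c$ both arbitrarily large? Corollary
\ref{c3.3} and Theorem \ref{t2} rule out affine and lattice algebras.
(B) What is the largest strength that occurs in each rank $d\geq24$?

Section 2 contains the proof of Proposition \ref{p3}, and Section 3 deduces
Theorem \ref{t2} (b) in a more general form. Theorem \ref{t1} is proved in
Section 4 and Theorem \ref{t2} (a) in Section 5. In Section 6 we extend
Proposition \ref{p3} to arbitrary minimal weight and prove Theorem \ref{t4}.

\section{Proof of Proposition 3}

We use Zhu's second vertex operator algebra structure [Z], given on
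homogeneous $a$ by
$Y[a,z]=Y(a,e^z-1)e^{z\,{\rm wt}\,a}=\sum a[n]z^{-n-1}$. It has Virasoro
operators $L[n]$ and a grading $V=\bigoplus V_{[k]}$, with
$\bigoplus_{k\leq t}V_{[k]}=\bigoplus_{k\leq t}V_k$. The $L[n]$ preserve
$V_\omega$ and $K$. We write $K_{[k]}=K\cap V_{[k]}$, so that $K_{[0]}=0$.

Zhu's recursion formula is an identity of formal series, valid for any
module. It states that $Z_M(a[0]b)=0$ and that, for $n\geq1$,
\begin{multline}\label{2.1}
Z_M(a[-n]b)=\delta_{n,1}\,\tr|_M\,o(a)o(b)q^{L(0)-\k}\\
+(-1)^{n-1}\sum_{l\geq1}\binom{2l-1}{n-1}E_{2l}\,Z_M(a[2l-n]b).
\end{multline}
The case $n>1$ follows from the case $n=1$ on replacing $a$ by
$L[-1]^{n-1}a/(n-1)!$. Note that $E_2$ contributes only when $n=1$. For
$v\in V_{[k]}$ we get in particular
\begin{equation}\label{2.2}
Z_M(L[-2]v)=\p Z_M(v)+\sum_{l\geq2}E_{2l}Z_M(L[2l-2]v).
\end{equation}

Let $\cR_k$ be the span of the operators $G\p^i$, where $G\in\cm_{k-2i}$ and
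$\p^i=\p_{2i-2}\cdots\p_2\p_0$. The sum $\cR=\bigoplus\cR_k$ is closed under
left multiplication by $\cm$ and by $\p$. By (\ref{2.1}), (\ref{2.2}) and
induction on $k$, each $u\in V_\omega\cap V_{[k]}$ has an operator
$\cd_u\in\cR_k$ with
\begin{equation}\label{2.3}
Z_M(u)=\cd_u\chi_M\quad\mbox{for all $V_\omega$-modules $M$.}
\end{equation}

The next lemma is the argument of [DM, Proposition 2], applied to all
modules simultaneously.

\begin{lem}\label{l2.1}
Let $v\in K_{[k]}$ and $G\in\cm_r$. There are $v'\in K_{[k+r]}$ and
$v''\in K_{[k+2]}$ such that $Z_M(v')=GZ_M(v)$ and $Z_M(v'')=\p Z_M(v)$ for
all $M$.
\end{lem}

\pf We may assume $k>0$. For the first assertion it is enough to take
$G=E_{2l}$ with $l\geq2$, and we use induction on $k$. By (\ref{2.1}),
$$Z_M(L[-2l]v)=(2l-1)kE_{2l}Z_M(v)
+\sum_{m>l}\binom{2m-1}{2l-2}E_{2m}Z_M(L[2m-2l]v).$$
The vectors $L[2m-2l]v$ lie in $K$ and have weight less than $k$, so
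induction applies to each term of the sum. This proves the first assertion.
The second follows from it and (\ref{2.2}). \qed

Let $I_k$ consist of the $\cd\in\cR_k$ for which there is $v\in K_{[k]}$
with $Z_M(v)=\cd\chi_M$ for all $V$-modules $M$. By Lemma \ref{l2.1},
$I=\bigoplus I_k$ is closed under left multiplication by $\cm$ and by $\p$.
Its relevance to designs is this:
\begin{equation}\label{2.4}
\mbox{if $M_h$ is a $t$-design, $\cd\in I_k$ and $k\leq t$, then }
[q^{h-\k}]\,\cd\chi_M=0.
\end{equation}
Here $[q^j]$ denotes the coefficient of $q^j$.

By skew symmetry, $Y(v,z)u$ has coefficients in $K$ when $v\in K$ and
$u\in V_\omega$. Hence
\begin{equation}\label{2.5}
\pi(o(v)u)=o(\pi(v))u\qquad(v\in V,\ u\in V_\omega).
\end{equation}
In particular $o(v)\bc=0$ for $v\in K$. Taking $M=V$, we see that
$[q^{-\k}]\,\cd q^{-\k}=0$ for all $\cd\in I$. Now $\cR_4$ has basis
$\p^2,Q$, and $\cR_6$ has basis $\p^3,Q\p,R$. Therefore
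\begin{equation}\label{2.6}
I_4\subset\C{\cal A},\qquad I_6\subset\C\,\p{\cal A}+\C{\cal B},
\end{equation}
where
\begin{equation}
{\cal A}=\p^2-\k\Big(\k+\frac16\Big)Q,\qquad {\cal B}=Q\p+\k R.
\end{equation}

\begin{lem}\label{l2.2}
Under the hypotheses of Proposition \ref{p3}, ${\cal A}\in I_4$ and
${\cal B}\in I_6$.
\end{lem}

\pf The vector $a$ is a highest weight vector, and $a(0)a=0$ by skew
symmetry. For $n=3,5$ put $u_n=a[-n]a\in V_{[n+1]}$. By (\ref{2.1}) we have
$Z_M(u_n)=nE_{n+1}\chi_M$. Since $u_n-\pi(u_n)\in K$, it follows that
$${\cal C}_n=\frac{(n-1)!}2\big(nE_{n+1}-\cd_{\pi(u_n)}\big)\in I_{n+1}.$$
We evaluate ${\cal C}_n$ on the character $\chi=q^{-\k}(1+q^2+O(q^3))$ of
$V_\omega$.

The zero mode of $a(-i-1)a$ is $\sum_m\binom{-m-1}{i}:\!a(m)a(-m)\!:$, so
$$o(Y[a,z]a)=\frac{e^z}{(e^z-1)^2}+\sum_{m\in\Z}e^{-mz}:\!a(m)a(-m)\!:.$$
Writing $e_n$ for the constant term of $nE_{n+1}$, we obtain
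$$o(u_n)=e_n+\frac2{(n-1)!}\sum_{m\geq1}m^{n-1}a(-m)a(m).$$
We have $a(1)\omega=a$ and $a(m)\omega=0$ for $m\geq2$. Also
$\pi(a(-1)a)=\frac2c\omega$, because $L(2)a(-1)a=\bc$ and $L(2)$ kills
$K\cap V_2$. So (\ref{2.3}) and (\ref{2.5}) give
$$\cd_{\pi(u_n)}\chi=e_n\chi+\frac2{(n-1)!}\cdot\frac2c\,q^{2-\k}
+O(q^{3-\k}),$$
and hence
\begin{equation}
{\cal C}_n\chi=q^{1-\k}(1+b_nq+\cdots),\qquad b_n=2^n+1-\frac2c.
\end{equation}
In particular ${\cal C}_3\neq0$, so ${\cal A}\in I_4$ by (\ref{2.6}). Since
$\p_4=D-\frac13+8q+\cdots$, we have
$$\p{\cal C}_3\chi=q^{1-\k}\Big(\big(\tfrac23-\k\big)
+\big((\tfrac53-\k)b_3+8\big)q+\cdots\Big).$$
The first two coefficients of ${\cal C}_5\chi$ and $\p{\cal C}_3\chi$ form a
matrix of determinant
$$\big(\tfrac53-\k\big)b_3+8-\big(\tfrac23-\k\big)b_5
=\frac{(c-1)(c+2)}c\neq0.$$
Thus $\dim I_6\geq2$, and (\ref{2.6}) shows that ${\cal B}\in I_6$. \qed

We can now finish the proof. Ramanujan's identities $\p Q=-R/3$ and
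$\p R=-Q^2/2$ yield
$$\p{\cal B}-Q{\cal A}=\Big(\k-\frac13\Big)(R\p+\k Q^2).$$
As $c\neq8$, the operator $R\p+\k Q^2$ lies in $I_8$. Finally,
\begin{equation}
Q(R\p+\k Q^2)-R(Q\p+\k R)=1728\k\Delta.
\end{equation}
So ${\cal B}\in I_6$ and $\Delta\in I_{12}$, which is Proposition \ref{p3}.

\section{Rank at least 24}

We first dispose of designs at the bottom of a module.

\begin{lem}\label{l3.1}
Assume the hypotheses of Proposition \ref{p3}, and let $M_h$ be a proper
$t$-design with $t\geq6$. Let $j$ be the largest integer with
$M_{h-j}\neq0$. Then $j\geq1$ and $t<12j$.
\end{lem}

\pf If $j=0$ then $[q^{h-\k}]\,{\cal B}\chi_M=h\dim M_h\neq0$, contrary to
(\ref{2.4}). So $j\geq1$ and $\Delta^j\in I_{12j}$. Since
$[q^{h-\k}]\,\Delta^j\chi_M=\dim M_{h-j}\neq0$, we must have $t<12j$. \qed

Theorem \ref{t2} (b) is a special case of the following result.

\begin{thm}\label{t3.2}
Suppose that $c>8$ and that $a_1,\dots,a_d\in V_1$ satisfy $a_i(0)a_j=0$ and
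$a_i(1)a_j=\delta_{ij}\bc$. If $d\geq25$ there is no proper $12$-design
based on $V$. If $d=24$ there is no proper $16$-design based on $V$.
\end{thm}

\pf Let $M_h$ be such a design. Let $\Omega\subset M$ be the common kernel
of the $a_i(m)$ with $m\geq1$. By [FLM, Theorem 1.7.3],
$M\cong M_d(1)\otimes\Omega$ as graded spaces. Hence
\begin{equation}\label{3.1}
\Delta\chi_M=q\,\varphi^{24-d}\sum_\lambda(\dim\Omega_\lambda)q^{\lambda-\k}.
\end{equation}
By Lemma \ref{l3.1}, $\Omega_{h-j}\neq0$ for some integer $j\geq1$.

If $d\geq25$, every coefficient of $\varphi^{24-d}$ is positive. So
$[q^{h-\k}]\,\Delta\chi_M>0$, contradicting (\ref{2.4}). If $d=24$, multiply
(\ref{3.1}) by $Q$, whose coefficients are all positive, and use
$Q\Delta\in I_{16}$. \qed

\begin{coro}\label{c3.3}
Let $V$ be the simple affine vertex operator algebra of a semisimple Lie
algebra $\mathfrak g$ at positive integral levels. If $c>1176$, there is no
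proper $12$-design based on $V$.
\end{coro}

\pf A simple Lie algebra of rank $r\leq24$ has dimension at most $49r$.
Since $\dim\mathfrak g\geq c>49\cdot24$, the rank of $\mathfrak g$ is at
least $25$. Apply Theorem \ref{t3.2} to an orthonormal basis of a Cartan
subalgebra. \qed

\section{Proof of Theorem 1}

Fix $t$. The first part of the argument is also needed for Theorem
\ref{t2} (a), so we treat two cases together:

\medskip
(A) $V=M_2(1)\otimes L(c-2,0)$ with $c\geq4$, and we put $d=2$, $e=3$.

(B) $V=M_d(1)$ with $d\geq4$, and we put $c=e=d$.
\medskip

\noindent For $x\in\R^d$ let $M_d(1,x)$ be the Fock module, and write
$n=\langle x,x\rangle/2$. In case (A) set
$U(x,y)=M_2(1,x)\otimes M(c-2,y)$ for $y>0$, where $M(c-2,y)$ is the Verma
module. It is irreducible and unitary because $c-2>1$ [KR]. In case (B) set
$y=0$ and $U(x,0)=M_d(1,x)$. In both cases $U(x,y)$ has character
$q^{n+y-\k}\varphi^{-e}$.

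The monomials in the generators span a rational form of $V$. The space $K$
is the orthogonal complement of $V_\omega$ for the invariant form, so it is
defined over $\Q$. The group $O(d)$ acts on $V$ and preserves $K$. Let $\cv$
be the $\Q$-space of rational $O(d)$-invariant vectors in
$K\cap\bigoplus_{k\leq t}V_k$.

Let $\cq=\Q[E_2,E_4,E_6]$, a ring closed under $D$. Apply (\ref{2.1}) to the
Heisenberg generators, as in [DMN], and (\ref{2.3}) to the Virasoro factor.
For rational $v$ of weight at most $t$ we find
\begin{equation}\label{4.1}
Z_{U(x,y)}(v)=P_v(x,y)\,q^{n+y-\k}\varphi^{-e},\qquad P_v\in\cq[x,y],
\end{equation}
where $P_v$ has degree at most $t$ in $x$. If $v\in\cv$, it depends on $x$
only through $n$.

For $F\in\cq[n]$ and an integer $j\geq0$ put
$F(n,j)=[q^j]\,F\varphi^{-e}$.

\begin{lem}\label{l4.1}
There are a finite-dimensional subspace $\cf$ of $\cq[n]$ and linear maps
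$T_h:\cv\to\cf$, with matrix entries polynomial in $h$, such that
\begin{equation}\label{4.2}
\tr|_{U(x,y)_h}o(v)=(T_hv)(n,j)
\end{equation}
whenever $j=h-n-y$ is a non-negative integer. In case (B) we may take
$\cf\subset\cq$.
\end{lem}

\pf Take the coefficient of $q^j$ in $P_v\varphi^{-e}$. Substitute
$y=h-n-j$ in case (A), and $n=h-j$ in case (B). The powers of $j$ so
introduced can be removed, because for $G\in\cq$
$$j\,[q^j]\,G\varphi^{-e}=[q^j]\,D(G\varphi^{-e})
=[q^j]\Big(DG+\frac e2\Big(E_2+\frac1{12}\Big)G\Big)\varphi^{-e}.\qed$$

Next we produce approximate designs. Let $\Lambda=\sqrt2\,\Z^c$, so that
$V_\Lambda=V_{A_1}^{\otimes c}$. We embed $V$ in $V_\Lambda$ with the same
conformal vector, using the first $d$ factors for $M_d(1)$. Put
\begin{equation}
\epsilon(r,h)=\exp\big(2\pi\sqrt{rh/6}\,\big).
\end{equation}
The coefficients $p_r(m)$ of $\varphi^{-r}$ satisfy the classical estimates
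$p_r(m)\leq\epsilon(r,m)$ and $\log p_r(m)\sim\log\epsilon(r,m)$ for
$r\geq1$.

\begin{lem}\label{l4.2}
If $W$ is an irreducible $V_\Lambda$-module and $v\in K$, then
$$\tr|_{W_h}o(v)=O\big(\epsilon(c-\tfrac72,h)\big).$$
\end{lem}

\pf We may take $v\in K_{[k]}$. Let ${\bf Z}(\tau)$ be the vector of the
functions $Z_W(v)$, with $q=e^{2\pi i\tau}$. By Zhu's theorem [Z], it is a
modular form of weight $k$ for a tensor power of the unitary representation
of $SL(2,\Z)$ attached to $V_{A_1}$. So
$({\rm Im}\,\tau)^{k/2}\|{\bf Z}(\tau)\|$ is invariant.

Since $o(v)\bc=0$, the vacuum component is $O(q^{1-\k})$. The other
components are $O(q^{1/4-\k})$. Choose $\delta$ with
$\max(0,c-6)<24\delta<c-\frac72$. On the standard fundamental domain the
invariant function is then $O(e^{2\pi\delta\,{\rm Im}\,\tau})$. If
${\rm Im}\,\tau=\eta\leq1$, the equivalent point of that domain has
imaginary part at most $1/\eta$. Thus
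$\|{\bf Z}(\tau)\|=O(\eta^{-k/2}e^{2\pi\delta/\eta})$. Cauchy's formula with
$\eta=\sqrt{\delta/h}$ bounds the coefficient by
$O(h^{k/4}\epsilon(24\delta,h))$, which suffices. \qed

We now choose $W$ and decompose it under $V$. From here on $h$ is a positive
integer.

In case (B) take $W=V_\Lambda$. It is the direct sum of the $U(x,0)$ for
$x\in\Lambda$. Every integer $n\geq0$ occurs, by the four square theorem.

In case (A) take $W=V_{\Lambda+\gamma}$, where
$\gamma=2^{-1/2}(1,1,1,1,0,\dots,0)$. The tensor product of the last $c-2$
factors is a unitary Virasoro module with weights in $\frac12+\Z$. It is
therefore a direct sum of Verma modules $M(c-2,y)$, and comparing characters
shows that the multiplicities satisfy
\begin{equation}\label{4.4}
b_y\geq p_{c-3}(y-\tfrac12)\qquad(y=\tfrac12,\tfrac32,\dots).
\end{equation}
So $W$ is a direct sum of modules $U(x,y)$. The values of $n$ which occur
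form an infinite set ${\cal N}$ of positive elements of $\frac12+\Z$.

Let $S_h$ be the finite set of pairs $(n,j)$, with $j=h-n-y$, arising from
the constituents $U(x,y)$ of $W$ with $U(x,y)_h\neq0$. Let $w(n,j)\geq1$ be
the number of constituents giving rise to $(n,j)$. Fix norms on
$\cv\otimes\R$ and $\cf\otimes\R$.

\begin{lem}\label{l4.3}
There is a constant $B$ such that for each large $h$ one of the following
holds.

(i) There are integers $m(n,j)\geq0$, not all zero, with
$$\sum_{(n,j)\in S_h}m(n,j)\,(T_hv)(n,j)=0\quad\mbox{for all }v\in\cv.$$

(ii) There is $F\in\cf\otimes\R$ of norm $1$ such that $F(n,j)>0$ for all
$(n,j)\in S_h$ and
\begin{equation}\label{4.5}
\sum_{(n,j)\in S_h}w(n,j)F(n,j)\leq h^B\epsilon(c-\tfrac72,h).
\end{equation}
\end{lem}

\pf The maps $v\mapsto(T_hv)(n,j)$ are finitely many rational linear
functionals. By Gordan's theorem of the alternative over $\Q$, either (i)
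holds or all of them are positive at some $v$. In the second case let $F$ be
the positive multiple of $T_hv$ of norm $1$.

Choose a minor of $T_h$ of maximal size among those which are non-zero as
polynomials in $h$. It is bounded away from $0$ for large $h$. By Cramer's
rule, $F=T_hv'$ for some $v'\in\cv\otimes\R$ whose norm is bounded by a
fixed power of $h$. By (\ref{4.2}), the left side of (\ref{4.5}) equals
$\tr|_{W_h}o(v')$. Now apply Lemma \ref{l4.2} to a basis of $\cv$. \qed

\begin{lem}\label{l4.4}
In case (A), alternative (i) holds for all large $h$.
\end{lem}

\pf An element $F\in\cf\otimes\R$ with $F(n,j)=0$ for all $n\in{\cal N}$ and
$j\geq0$ is zero, since ${\cal N}$ is infinite. So there are a finite set
$S$ of such pairs and a constant $C$ with $\|F\|\leq C\max_S|F(n,j)|$ for
all $F$. For large $h$ we have $S\subset S_h$. By (\ref{4.4}), each
$(n,j)\in S$ satisfies
$$w(n,j)\geq b_{h-n-j}\geq\epsilon(c-\tfrac{13}4,h)$$
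once $h$ is large. If (ii) holds, all terms of (\ref{4.5}) are positive, so
$$1\leq Ch^B\,\epsilon(c-\tfrac72,h)\big/\epsilon(c-\tfrac{13}4,h).$$
The right side tends to $0$, so (ii) fails for large $h$. \qed

It remains to pass from invariant vectors to all vectors. In either case,
let $v\in K$ have weight at most $t$, and let $\bar v\in\cv\otimes\C$ be its
average over $O(d)$. By (\ref{4.1}), $\tr|_{U(x,y)_h}o(v)$ is a polynomial
in $x$ of degree at most $t$ on the sphere $\langle x,x\rangle=2n$. By
equivariance,
\begin{equation}\label{4.6}
\mbox{the mean of $\tr|_{U(x,y)_h}o(v)$ over this sphere is }
(T_h\bar v)(n,j).
\end{equation}

In case (A) the sphere is a circle of positive radius. The mean can be
computed on the vertices of any inscribed regular $(t+1)$-gon. For each
$(n,j)\in S_h$ choose $m(n,j)$ such polygons with disjoint vertex sets. Let
$M$ be the direct sum of the modules $U(x,h-n-j)$ over all these vertices
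$x$ and all $(n,j)$. The summands are irreducible, unitary and pairwise
inequivalent, and $M_h\neq0$. By (\ref{4.6}) and (i),
$$\tr|_{M_h}o(v)=(t+1)\sum m(n,j)\,(T_h\bar v)(n,j)=0.$$
As $V$ has minimal weight $1$, the design $M_h$ is proper. This proves
Theorem \ref{t1}.

\section{Rank less than 24}

In this section we prove Theorem \ref{t2} (a). We are in case (B), so
$S_h=\{(h-j,j):0\leq j\leq h\}$. For $F\in\cf\otimes\R$ we write
$F_j=[q^j]\,F\varphi^{-d}$. The multiplicities $w(n,j)$ now grow only
polynomially, and Lemma \ref{l4.4} needs a different proof.

\begin{lem}\label{l5.1}
If $4\leq d\leq23$, alternative (i) of Lemma \ref{l4.3} holds for all large
$h$.
\end{lem}

\pf We need three estimates. They are uniform for $\|F\|=1$, and $A$ denotes
a large constant. The coefficients of $F$ grow polynomially, so
\begin{equation}\label{5.1}
|F_j|\leq A(1+j)^A\epsilon(d,j).
\end{equation}
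Put $q=e^{-s}$ with $0<s\leq1$. The transformation laws of $E_2,E_4,E_6$ and
of the eta function under $\tau\mapsto-1/\tau$ give
\begin{equation}\label{5.2}
F(e^{-s})=\hat F(1/s)+O\big(s^{-A}e^{-4\pi^2/s}\big),\qquad
\varphi(e^{-s})^{-d}\asymp s^{d/2}e^{\pi^2d/6s}.
\end{equation}
Here $\hat F$ is a polynomial of bounded degree which depends linearly on
$F$.

Suppose that (ii) holds for infinitely many $h$, with elements $F^h$. After
passing to a subsequence, $F^h$ converges to some $F$ of norm $1$, and
\begin{equation}\label{5.3}
F_j\geq0\quad\mbox{for all }j\geq0.
\end{equation}
We claim that $\hat F=0$.

Set $h'=(1-3/d)h$. By (\ref{4.5}), for large $h$ we have
\begin{equation}\label{5.4}
0<F^h_j\leq\epsilon(d-3,h)=\epsilon(d,h')\qquad(0\leq j\leq h).
\end{equation}
For $\theta\in[1-2/d,\,1-1/d]$ take $s=\pi\sqrt{d/(6\theta h)}$. Then, for
real $j\geq0$,
\begin{equation}\label{5.5}
\epsilon(d,j)e^{-sj}=e^{\pi^2d/6s}\,e^{-s(\sqrt j-\sqrt{\theta h})^2}.
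\end{equation}
There is a constant $\beta>0$ such that the last factor is at most
$e^{-\beta\sqrt h}$ for $j\leq h'$, and at most $e^{-\beta j/\sqrt h}$ for
$j\geq h$.

We estimate $\sum_jF^h_je^{-sj}$ using (\ref{5.1}) for $j<h'$ and for $j>h$.
For $h'\leq j\leq h$, (\ref{5.4}) bounds the term by the value of
(\ref{5.5}) at $j=h'$. The sum is therefore
$O(e^{\pi^2d/6s}e^{-\beta\sqrt h/2})$. It equals
$F^h(e^{-s})\varphi(e^{-s})^{-d}$, so (\ref{5.2}) shows that
$\hat F^h(1/s)\to0$ uniformly in $\theta$. Thus the polynomials
$X\mapsto\hat F^h(\sqrt h\,X)$, which have bounded degree, tend to $0$
uniformly on a fixed interval. Their coefficients tend to $0$, and hence so
do those of $\hat F^h$. This proves the claim.

Now apply (\ref{5.2}) to $F$ itself. We get
$$\sum_{j\geq0}F_je^{-sj}=O\big(s^{-A}e^{-\pi^2(24-d)/6s}\big),$$
which tends to $0$ with $s$ because $d<24$. By (\ref{5.3}) every $F_j$ must
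vanish. This contradicts $\|F\|=1$. \qed

To obtain a lattice we need rational points in (\ref{4.6}). The following
fact goes back to Hilbert's work on Waring's problem.

\begin{lem}\label{l5.2}
Let $d\geq4$ and let $n\geq0$ be an integer. There is a probability measure
with rational weights, supported on finitely many rational points of the
sphere $\langle x,x\rangle=2n$, which gives the mean of every polynomial of
degree at most $t$.
\end{lem}

\pf We may assume $n>0$. The sphere has a rational point by the four square
theorem, so its rational points are dense. Map each point to the vector of
its monomials of degree at most $t$. The mean of this vector is rational. It
lies in the relative interior of the convex hull of the image, because the
uniform measure has full support. By density it is a convex combination of
the images of finitely many rational points. The admissible weights form a
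non-empty rational polytope, which has a rational point. \qed

Take $h$ large and $m(n,j)$ as in (i). Combine the measures of Lemma
\ref{l5.2} with the weights $m(n,j)$, and clear denominators. By
(\ref{4.6}), we obtain finitely many $x\in\Q^d$ with
$\langle x,x\rangle\leq2h$, and positive integers $m_x$, such that the
degree $h$ subspace of $\bigoplus m_xM_d(1,x)$ is a non-zero $t$-design
based on $M_d(1)$.

Let $N$ be an even common denominator of their coordinates, with
$N>2\sqrt{2h}$ and $N^2>2t$. Put $L=N\Z^d$. This lattice is even, and each
$x$ lies in its dual. In weights at most $t$, $V_L$ coincides with $M_d(1)$.
Every vector of $x+L$ other than $x$ has length greater than $\sqrt{2h}$, so
$(V_{x+L})_h=M_d(1,x)_h$. Hence the degree $h$ subspace of
$M=\bigoplus m_xV_{x+L}$ is a proper $t$-design based on $V_L$. Theorem
\ref{t2} is now proved.

\section{A generalization of Proposition 3}

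For higher minimal weight we do not compute $I$, but we can still show that
it contains a modular form.

\begin{prop}\label{p6.1}
For each $\mu\geq1$ there are constants $t_\mu$ and $c_\mu'$ with the
following property. If $c>c_\mu'$ and $V_\mu$ contains a highest weight
vector $a$ with $a(2\mu-1)a=\bc$, then $I\cap\cm_{t_\mu}\neq0$.
\end{prop}

\pf Assume $c>1$. For $m\geq0$ put $u_m=a[2\mu-1-m]a\in V_{[m]}$ and
${\cal E}_m=\cd_{\pi(u_m)}\in\cR_m$. Thus $u_0=\bc$ and ${\cal E}_0=1$. We
claim that ${\cal E}_m$ depends only on $c$ and $\mu$, and that
\begin{equation}\label{6.1}
{\cal E}_m\to0\quad\mbox{as }c\to\infty\qquad(m>0).
\end{equation}

Put $\ell_n=c^{-1/2}L[n]$. The vectors
$e_\lambda=\ell_{-\lambda_1}\cdots\ell_{-\lambda_r}\bc$, for partitions
$\lambda$ with all parts at least $2$, form a basis of $V_\omega$. By the
Virasoro relations, each $\ell_n$ has bounded matrix entries in this basis
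as $c\to\infty$. Moreover the $\ell_n$ with $|n|\geq2$ satisfy Heisenberg
relations in the limit. So the Gram matrix in each weight tends to an
invertible diagonal matrix. By (\ref{2.1}), (\ref{2.2}) and induction on the
weight, each $\cd_{e_\lambda}$ remains bounded.

For $n\geq1$, the vector $L[n]u_m$ is a multiple of $u_{m-n}$, with a
coefficient independent of $c$. If $\lambda$ is a partition of $m>0$ with
$r$ parts, it follows that
$$\ell_{\lambda_r}\cdots\ell_{\lambda_1}\pi(u_m)
=\ell_{\lambda_r}\cdots\ell_{\lambda_1}u_m$$
is $c^{-r/2}\bc$ times a constant depending only on $\lambda$ and $\mu$.
These equations determine the coordinates of $\pi(u_m)$ and show that they
tend to $0$. This proves the claim.

Let $k\geq2\mu+2$ be even and put $n=k-2\mu+1$, so that $u_k=a[-n]a$.
Apply (\ref{2.1}), and write each $Z_M(u_m)$ as
${\cal E}_m\chi_M+Z_M(u_m-\pi(u_m))$. By Lemma \ref{l2.1},
\begin{equation}
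{\cal G}_k={\cal E}_k-\sum_{n<2l\leq k}\binom{2l-1}{n-1}E_{2l}\,
{\cal E}_{k-2l}\ \in\ I_k.
\end{equation}
By (\ref{6.1}), ${\cal G}_k$ tends to a non-zero multiple of $E_k$ as
$c\to\infty$.

Let $J\subset\cm$ be the ideal generated by the $E_k$ with $k\geq2\mu+2$.
The series $\wp=z^{-2}+\sum_{l\geq2}(2l-1)E_{2l}z^{2l-2}$ satisfies
$$(\wp')^2=4\wp^3-60E_4\wp-140E_6.$$
At any zero of $J$ in the $(Q,R)$-plane, $\wp$ is a Laurent polynomial.
Comparing highest powers of $z$ then forces $\wp=z^{-2}$, that is, $Q=R=0$.
By the Nullstellensatz, $J$ has finite codimension $B$ in $\cm$.

Choose $t=t_\mu\geq\mu$ with $\dim\cm_t>B$. We have
$\cR_t=\bigoplus_i\p^i\circ\cm_{t-2i}$. So the finitely many operators
$\p^i\circ GE_k$ of weight $t$, with $G$ a monomial in $Q,R$ and
$k\geq2\mu+2$, span a subspace of codimension at most $B$ in $\cR_t$. Up to
non-zero scalars, they are the limits of the operators
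$\p^i\circ G{\cal G}_k\in I_t$. Rank is lower semicontinuous, so $I_t$ has
codimension at most $B$ for all large $c$. It therefore meets $\cm_t$
non-trivially. \qed

We turn to Theorem \ref{t4}. Let $V$ be positive of minimal weight $\mu$.
The invariant form is non-degenerate on $K\cap V_\mu$, because $K$ is
orthogonal to $V_\omega$. So there is a vector $a$ as in Proposition
\ref{p6.1}. Put $t=t_\mu$ and $c_\mu=\max(c_\mu',2t_\mu)$, and assume
$c>c_\mu$. Choose $G=q^r+\cdots$ in $I\cap\cm_t$. Then $r\leq t/12$, so
$\rho=\k-r>0$. For $\mu=1$ and $c>24$ we may instead take $t=12$ and
$G=\Delta$, by Proposition \ref{p3}.

Let $M^0=V,M^1,\dots$ be the irreducible modules, and put
$f_\nu=G\chi_{M^\nu}$. The characters transform under a unitary
representation of $SL(2,\Z)$ ([Z], [DLN]). The entries $S_{\nu0}$ of the
matrix of $\tau\mapsto-1/\tau$ are positive [DJX].

\begin{lem}\label{l6.2}
Put $H=h-\k$ and $\eta=\sqrt{\rho/H}$. As $h\to\infty$ through the weights
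of $M^\nu$,
$$[q^H]f_\nu\sim S_{\nu0}\,(i\eta)^{-t}\Big(\frac{\eta^3}{2\rho}\Big)^{1/2}
e^{4\pi\sqrt{\rho H}}.$$
\end{lem}

\pf This is the usual circle method. The coefficient is the integral of
$f_\nu(\tau)e^{-2\pi iH\tau}$ over $\tau=\xi+i\eta$ with
$|\xi|\leq\frac12$. If $|\xi|\geq\eta$, every point equivalent to $\tau$ has
imaginary part at most $1/(2\eta)$. As in Lemma \ref{l4.2}, this range
contributes $O(\eta^{-t}e^{3\pi\sqrt{\rho H}})$.

By positivity, the term $q^{-\rho}$ of $f_0$ is strictly more singular than
every other term of every $f_\nu$. So for $|\xi|\leq\eta$ we have
$$f_\nu(\tau)=S_{\nu0}\,\tau^{-t}e^{2\pi i\rho/\tau}
\big(1+O(e^{-\beta/\eta})\big)$$
with some $\beta>0$. The exponent $2\pi i(\rho/\tau-H\tau)$ has its saddle
point at $\xi=0$, where it is
$4\pi\sqrt{\rho H}-2\pi\rho\xi^2/\eta^3+\cdots$. The Gaussian integral gives
the stated formula. \qed

Hence there is $h_0$ such that, for $h\geq h_0$, the number
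$i^t[q^{h-\k}]f_\nu$ has positive real part whenever $h$ is congruent
modulo $\Z$ to the conformal weight of $M^\nu$. Every module is a direct sum
of copies of the $M^\nu$. So if $M_h\neq0$ and $h\geq h_0$, then
$[q^{h-\k}]\,G\chi_M\neq0$. By (\ref{2.4}), $M_h$ is not a $t$-design. Only
finitely many weights of modules lie below $h_0$, which proves the first
assertion of Theorem \ref{t4}.

Finally let $\mu=1$, and let $M_h$ be a proper design of strength at least
$12$. Then $h<h_0$. All weights of modules are non-negative, so Lemma
\ref{l3.1} shows that the strength is less than $12h_0$. This completes the
proof of Theorem \ref{t4}.

\end{document}
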